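\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.375in]{geometry}
\usepackage{color,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\bn}{\mathbf{N}}
\newcommand{\cc}{{\bm c}}
\newcommand{\ii}{{\bf i}}
\newcommand{\uu}{{\bf u}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\defn}[1]{{\color{blue}\it#1}}
\newcommand{\lefts}[1]{\underbrace{(\cdots(}_{#1}}
\newcommand{\rights}[1]{\underbrace{)\cdots)}_{#1}}

\begin{document}

\title[The bracketing rule for PBW crystals]{A short proof of the bracketing rule for PBW crystals}
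\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salisbury, Schultze and Tingley proved that the crystal operators on the Lusztig data of a simply braided reduced expression obey a bracketing rule. We give a simpler proof. Each braid move is an isomorphism that removes one factor from a tensor product, and the rule follows by composing these isomorphisms. The argument has no cases, uses no piecewise linear formula, and includes type $G_2$. We also obtain the explicit rank two rules from one conserved quantity, and give a short proof that simply braided expressions exist outside types $E_8$ and $F_4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathfrak g$ be a complex semisimple Lie algebra. Every reduced expression $\ii$ for the longest element of its Weyl group gives a PBW basis, and so labels the elements of the crystal $B(\infty)$ by tuples of nonnegative integers, their Lusztig data \cite{L90,L93,saito}. If $\ii$ begins with $i$, then the operator $f_i$ adds one to the first entry. Otherwise $f_i$ is a composition of many piecewise linear maps, one for each braid move needed to bring $i$ to the front and one for each move on the way back.

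Salisbury, Schultze and Tingley \cite{SST} found a class of expressions, called simply braided, for which this composition collapses to a bracketing rule. Their theorem \cite[Theorem 4.5]{SST} extends the type $A$ rule for multisegments (see \cite{CT15}), and has been used to construct Kirillov--Reshetikhin crystals \cite{JK19,JS26}. Our main result is a simpler proof of it, given as Theorem \ref{th:main}. The point is that each nontrivial braid move is an isomorphism
\[
X\otimes\bn\longrightarrow\bn\times Y,
\]
because its source and target are two descriptions of one rank two crystal. Here $\bn$ holds the entry at $\alpha_i$, and $X$ and $Y$ hold the other affected entries before and after the move. Composing these isomorphisms identifies the Lusztig data with an iterated tensor product, and the bracketing rule is the definition of that product.

We use the same sequence of braid moves as \cite{SST}. The proof there is an induction that follows the leftmost uncanceled bracket through each move, with cases according to where it lies. Here no bracket has to be followed. Apart from the basic properties of Lusztig data, the only input is Kashiwara's embedding theorem \cite{K93} in rank two, which appears in another form in \cite[Proposition 2.2]{SST}. Outside type $G_2$ even this can be replaced by a few lines of calculation (Remark \ref{rem:direct}).

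We also reprove the two results that make the rule usable. The explicit rules in types $B_2$ and $C_2$ are obtained in \cite{SST} from a calculus of large and small brackets and a check of seven cases. We deduce them together from the invariance of one minimum (Lemma \ref{lem:rank2}). The existence of simply braided expressions is Proposition \ref{prop:exist}. As in \cite{SST}, it rests on Littelmann's good enumerations \cite{Lit98}, but a classical lemma on Weyl groups replaces the comparison of lexicographic orders.

Tensor decompositions of Lusztig data have appeared before. Kwon \cite{kwon} obtained one in type $A$ in connection with Reineke's description of the operators \cite{reineke}. Jang and Kwon \cite{JK19} obtained one in type $D$ as a consequence of the bracketing rule; we argue in the opposite direction. Rank two isomorphisms were composed along braid moves by Nakashima \cite{nakashima}, for tensor products of elementary crystals.

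\section{Background}

Write $I$ for the set of nodes of the Dynkin diagram, $\alpha_i$ and $\alpha_i^\vee$ for the simple roots and coroots, $\Phi^+\subset\Phi$ for the positive roots and the roots, and $w_0$ for the longest element of the Weyl group $W$. For $J\subseteq I$, the corresponding parabolic objects are $\Phi_J$, $W_J$ and $w_0^J$. Let $\bn=\{0,1,2,\dots\}$.

\subsection{Crystals}

The crystal $B(\infty)$ carries the maps $f_i$, $\varepsilon_i$, $\wt$ and $\varphi_i=\varepsilon_i+\langle\alpha_i^\vee,\wt\rangle$, and the twists $f_i^*$, $\varepsilon_i^*$ by Kashiwara's involution \cite{K91,K93}. We work with one $i$ at a time, and need only the following part of Kashiwara's tensor product.

\begin{Definition}\label{def:tensor}
An \defn{$f$-set} is a set $Z$ with maps $f\colon Z\to Z$ and $\varepsilon\colon Z\to\bn$. An isomorphism is a bijection respecting both maps. We regard $B(\infty)$ as an $f$-set using $f_i$ and $\varepsilon_i$, and $\bn$ as an $f$-set using $f(d)=d+1$ and $\varepsilon(d)=d$. For any set $Y$, the product $Z\times Y$ is an $f$-set in which $f$ and $\varepsilon$ ignore $Y$.

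Let $X$ be a set with functions $R,L\colon X\to\bn$, and with an element $fx\in X$ specified whenever $L(x)>0$. Then $X\otimes Z$ is the set $X\times Z$ with
\[
\varepsilon(x,z)=R(x)+\max\{0,\varepsilon(z)-L(x)\},\qquad
f(x,z)=\begin{cases}(fx,z)&\text{if }L(x)>\varepsilon(z),\\ (x,fz)&\text{otherwise.}\end{cases}
\]
\end{Definition}

It is immediate that $X\otimes-$ takes isomorphisms to isomorphisms, and that $X\otimes(Z\times Y)=(X\otimes Z)\times Y$. Iterated products are nested from the right.

In a string of brackets, cancel adjacent pairs ``$()$'' until none remain. The next statement is the usual signature rule.

\begin{Lemma}\label{lem:signature}
To $(x_k,\dots,x_1,d)\in X_k\otimes\cdots\otimes X_1\otimes\bn$ attach the string
\[
\rights{R(x_k)}\ \lefts{L(x_k)}\ \cdots\ \rights{R(x_1)}\ \lefts{L(x_1)}\ \rights{d}.
\]
Then $\varepsilon$ counts the uncanceled right brackets. The operator $f$ acts on the factor that contributes the leftmost uncanceled left bracket, or on $d$ if there is none.
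\end{Lemma}

\begin{proof}
Put $R$ right brackets and then $L$ left brackets in front of a string with $\varepsilon$ uncanceled right brackets. The result has $R+\max\{0,\varepsilon-L\}$ uncanceled right brackets, the old left brackets are unaffected, and a new left bracket survives exactly when $L>\varepsilon$. This is the recursion in Definition \ref{def:tensor}.
\end{proof}

Kashiwara's embedding $B(\infty)\to B(\infty)\otimes B_i$ says the following about the color $i$.

\begin{Theorem}[{\cite[Theorem 2.2.1]{K93}}]\label{th:K}
Let $X=\{x\in B(\infty):\varepsilon_i^*(x)=0\}$, with $R=\varepsilon_i$, $L=\varphi_i$ and $f=f_i$. Then $L\geq0$ on $X$, we have $fx\in X$ whenever $L(x)>0$, and $(x,d)\mapsto(f_i^*)^dx$ is an isomorphism $X\otimes\bn\to B(\infty)$.
\end{Theorem}

\subsection{Reduced expressions and convex orders}

The \defn{roots} of a reduced word $(i_1,i_2,\dots)$ for $w\in W$ are $\alpha_{i_1},\ s_{i_1}\alpha_{i_2},\ s_{i_1}s_{i_2}\alpha_{i_3},\dots$, in this order. They form the set $\{\beta\in\Phi^+:w^{-1}\beta<0\}$, which determines $w$. For $w=w_0$ we get a total order on $\Phi^+$ that is \defn{convex}: a root that is the sum of two positive roots lies between them. We identify reduced expressions for $w_0$ with their convex orders \cite{papi}.

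Any two reduced words for $w$ are connected by braid moves \cite[Theorem 3.3.1]{BB}. Consider a move on the letters $j,t$, and let $v$ be the product of the letters before it. The roots it affects are the positive roots of $\Delta=v\Phi_{\{j,t\}}$, which consists of all the roots in a plane. The first and last affected roots are the simple roots of $\Delta$. The move reverses the order of $\Delta^+$ and leaves all other roots in place. It is \defn{nontrivial} if it has more than two terms, that is, if $\Delta$ is irreducible.

\subsection{PBW bases and Lusztig data}

The PBW basis of a reduced expression $\ii$ for $w_0$ identifies $B(\infty)$ with the set of \defn{$\ii$-Lusztig data} $\cc=(c_\beta)\in\bn^{\Phi^+}$, with $\wt(\cc)=-\sum c_\beta\beta$. We always index entries by roots rather than by positions. For a rank two root system $\Delta$, write $B_\Delta(\infty)$ for the crystal of the corresponding Lie algebra.

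\begin{Proposition}[\cite{L90,L93,saito,BZ01}]\label{prop:L}\hfill
\begin{enumerate}
\item If $\alpha_i$ is the first root of $\ii$, then $\varepsilon_i(\cc)=c_{\alpha_i}$, and $f_i$ adds one to $c_{\alpha_i}$ and fixes the other entries. If $\alpha_i$ is the last root, the same holds for $\varepsilon_i^*$ and $f_i^*$.
\item A braid move on $\Delta$ changes only the entries indexed by $\Delta^+$. It acts on them by the transition map between the two Lusztig parameterizations of $B_\Delta(\infty)$. For a $2$-term move this map is the identity.
\end{enumerate}
\end{Proposition}

The formulas for the transition maps are needed only in \S\ref{ss:rank2}. Let $\Delta$ have type $A_2$ or $B_2=C_2$, with simple roots $\gamma$ and $\alpha$, and put $m=-\langle\alpha^\vee,\gamma\rangle$. Name the entries for the order with $\alpha$ last as follows.
\[
\begin{array}{lll}\toprule
\text{type}&\text{order}&\text{entries}\\ \midrule
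A_2&\gamma\prec\gamma+\alpha\prec\alpha&(a,b,d)\\
B_2,\ m=2&\gamma\prec\gamma+\alpha\prec\gamma+2\alpha\prec\alpha&(a,b,c,d)\\
B_2,\ m=1&\gamma\prec2\gamma+\alpha\prec\gamma+\alpha\prec\alpha&(a,b,c,d)\\ \bottomrule
\end{array}
\]

\begin{Lemma}[{\cite[\S2.1]{L90}, \cite[Theorem 3.1]{BZ97}, \cite{BZ01}}]\label{lem:BZ}
Let $d'$ be the entry at $\alpha$ after the move. In type $A_2$ we have $d'=b+d-\min\{a,d\}$, and the new entry at $\gamma+\alpha$ is $\min\{a,d\}$. In type $B_2$, put $\pi_1=\min\{a+b,a+d,c+d\}$. Then
\begin{align*}
d'&=b+2c+d-\pi_2, &\pi_2&=\min\{2a+b,2a+d,2c+d\} &&\text{if }m=2,\\
d'&=b+c+d-\pi_1, &\pi_2&=\min\{a+2b,a+2d,c+2d\} &&\text{if }m=1,
\end{align*}
and the new entries at the short and long nonsimple roots are $2\pi_1-\pi_2$ and $\pi_2-\pi_1$.
\end{Lemma}

\section{Results}

\subsection{Simply braided words and bracketing rules}

The two definitions below are those of \cite[\S4.1]{SST}.

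\begin{Definition}\label{def:sb}
A reduced expression $\ii$ for $w_0$ is \defn{simply braided for $i$} if some sequence of braid moves brings $\alpha_i$ to the front, with $\alpha_i$ the rightmost affected root in every nontrivial move. It is \defn{simply braided} if this holds for all $i\in I$.
\end{Definition}

Fix such a sequence. Let $M_1,\dots,M_k$ be its nontrivial moves in the order performed, let $\Delta_\ell$ be the root system of $M_\ell$, and put $D_\ell=\Delta_\ell^+\setminus\{\alpha_i\}$. On $B_{\Delta_\ell}(\infty)$, the subscript $i$ refers to the simple root $\alpha_i$ of $\Delta_\ell$.

\begin{Definition}\label{def:string}
Given an $\ii$-Lusztig datum $\cc$, let $\cc^\ell\in B_{\Delta_\ell}(\infty)$ be the element whose Lusztig datum, for the order with $\alpha_i$ last, agrees with $\cc$ on $D_\ell$ and is $0$ at $\alpha_i$. Put
\[
R_\ell=\varepsilon_i(\cc^\ell),\qquad
L_\ell=\langle\alpha_i^\vee,\wt(\cc^\ell)\rangle+\varepsilon_i(\cc^\ell)+\varepsilon_i^*(\cc^\ell),
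\]
and
\[
S_i(\cc)=\rights{R_k}\ \lefts{L_k}\ \cdots\ \rights{R_1}\ \lefts{L_1}\ \rights{c_{\alpha_i}}.
\]
\end{Definition}

Since $\varepsilon_i^*(\cc^\ell)=0$, we have $L_\ell=\varphi_i(\cc^\ell)$. (In \cite[Definition 4.3]{SST}, $\wt(\cc)$ is a misprint for $\wt(\cc^\ell)$, as the remark following it shows.)

\begin{Theorem}\label{th:main}
Let $\ii$ be simply braided for $i$, and let $\cc$ be an $\ii$-Lusztig datum.
\begin{itemize}
\item If the leftmost uncanceled left bracket of $S_i(\cc)$ comes from $\Delta_\ell$, then $f_i$ replaces the entries of $\cc$ on $D_\ell$ by those of $f_i(\cc^\ell)$.
\item If there is no uncanceled left bracket, then $f_i$ adds one to $c_{\alpha_i}$.
\end{itemize}
No other entry changes. Moreover, $\varepsilon_i(\cc)$ is the number of uncanceled right brackets.
\end{Theorem}

\begin{proof}
The sets $D_\ell$ are disjoint. Indeed, $M_\ell$ puts $D_\ell$ to the right of $\alpha_i$, and only the forbidden reverse move on $\Delta_\ell$ could bring a root of $D_\ell$ back. Let $X_\ell$ and $Y_\ell$ be copies of $\bn^{D_\ell}$, holding the entries on $D_\ell$ before and after $M_\ell$. Let $\bn$ hold the entry at $\alpha_i$, and $Y_0$ all remaining entries.

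Apply Proposition \ref{prop:L}(1) to $B_{\Delta_\ell}(\infty)$. Before $M_\ell$ the root $\alpha_i$ is last, so $X_\ell=\{\varepsilon_i^*=0\}$ and the datum $(x,d)$ labels $(f_i^*)^dx$. By Theorem \ref{th:K}, these data form the $f$-set $X_\ell\otimes\bn$. After $M_\ell$ the root $\alpha_i$ is first, so the data form the $f$-set $\bn\times Y_\ell$. The transition map is therefore an isomorphism
\begin{equation}\label{eq:move}
X_\ell\otimes\bn\ \xrightarrow{\ \sim\ }\ \bn\times Y_\ell.
\end{equation}
By Proposition \ref{prop:L}(2), the whole sequence of moves acts on Lusztig data as the composition of isomorphisms
\begin{align*}
(X_k\otimes\cdots\otimes X_1\otimes\bn)\times Y_0
&\xrightarrow{\ M_1\ }(X_k\otimes\cdots\otimes X_2\otimes\bn)\times Y_1\times Y_0\\
&\xrightarrow{\ M_2\ }\cdots\xrightarrow{\ M_k\ }\bn\times Y_k\times\cdots\times Y_0.
\end{align*}
The last term is $B(\infty)$, since $\alpha_i$ is now first. Hence $f_i$ and $\varepsilon_i$ on $\ii$-Lusztig data are the maps $f$ and $\varepsilon$ of the first term, and these are given by Lemma \ref{lem:signature}.
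\end{proof}

\subsection{Existence of simply braided words}

A node $r$ is \defn{cominuscule} if $\alpha_r$ has coefficient at most $1$ in every root, and \defn{minuscule} if the same holds for coroots. Given an enumeration $r_1,\dots,r_n$ of $I$, put $I_p=\{r_p,\dots,r_n\}$, and define the \defn{layers} $\Lambda_p=\Phi^+_{I_p}\setminus\Phi^+_{I_{p+1}}$.

\begin{Definition}
The enumeration is \defn{good} if, for every $p$, either $r_p$ is minuscule or cominuscule in its connected component of $I_p$, or that component has type $G_2$. A convex order is \defn{layered} if it lists $\Lambda_1$, then $\Lambda_2$, and so on.
\end{Definition}

These are the good enumerations of Littelmann, by \cite[Lemma 3.1]{Lit98}. The reduced words for $v_p=w_0^{I_p}w_0$ have root set $\Lambda_1\cup\dots\cup\Lambda_{p-1}$. These sets are nested, so some reduced expression for $w_0$ has every $v_p$ as a prefix. Thus layered orders exist. The lexicographic orders of \cite{SST} are examples.

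The following lemma is classical; compare \cite{howlett,deodhar}.

\begin{Lemma}\label{lem:push}
Suppose $u\in W$ and $u\alpha_j$ is simple. Then $u$ has a reduced word $\uu$ such that the last root of $(\uu,j)$ can be brought to the front by braid moves, in each of which it is the rightmost affected root.
\end{Lemma}

\begin{proof}
Use induction on the length of $u$. If $u\neq1$, choose $t$ with $u\alpha_t<0$, so $t\ne j$. Write $u=u'u''$, where $u''\in W_{\{j,t\}}$ and $u'$ is shortest in $uW_{\{j,t\}}$. Lengths add, and $u'$ keeps $\Phi^+_{\{j,t\}}$ positive. Hence $u''\alpha_t<0$. Also $u''\alpha_j$ is a positive root of $\Phi_{\{j,t\}}$ whose image under $u'$ has height one, so it is a simple root $\alpha_{j'}$.

Now $u''s_j=s_{j'}u''$ makes both $\alpha_j$ and $\alpha_t$ negative, so it is the longest element of $W_{\{j,t\}}$. One braid move therefore carries the last root past the word for $u''$, to a letter $j'$ directly after any chosen word for $u'$. Apply induction to $u'$ and $j'$.
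\end{proof}

\begin{Proposition}\label{prop:exist}
Every layered order for a good enumeration is simply braided. In particular, simply braided expressions exist whenever $\mathfrak g$ has no simple factor of type $E_8$ or $F_4$.
\end{Proposition}

\begin{proof}
No nontrivial move takes place inside a layer $\Lambda_p$. Indeed, the first and last roots of such a move sum to a root, and their coroots sum to a coroot. This produces a coefficient at least $2$ at $r_p$, which is impossible if $r_p$ is cominuscule or minuscule. In type $G_2$ the move needs six roots, and the layer has five.

Let $i=r_q$. By convexity the first root of $\Phi^+_{I_q}$ is simple, so the first root of $\Lambda_q$ is $\alpha_i$. We carry it past $\Lambda_{q-1},\dots,\Lambda_1$ in turn. Suppose it directly follows $\Lambda_p$, with letter $j$, and let $u$ be the product of the letters of $\Lambda_p$. Then $u\alpha_j=v_p^{-1}\alpha_i=w_0w_0^{I_p}\alpha_i$, which is simple because $i\in I_p$. Change the word for $u$ into the one from Lemma \ref{lem:push}. By the first paragraph this takes only $2$-term moves. The moves of that lemma then carry $\alpha_i$ past $\Lambda_p$, as required.

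Finally, every connected Dynkin diagram other than $E_8$, $F_4$ and $G_2$ has a minuscule node \cite[Ch.~VIII, \S7.3]{bourbaki}, and deleting nodes never creates a component $E_8$ or $F_4$. So a good enumeration exists.
\end{proof}

\subsection{Bracketing rules in rank 2}\label{ss:rank2}

Take $\alpha=\alpha_i$ in Lemma \ref{lem:BZ}. The set $X$ of Theorem \ref{th:K} consists of the data with $d=0$, and we omit this entry.

\begin{Lemma}\label{lem:rank2}
In type $A_2$, the element $x=(a,b)$ has $R=b$ and $L=a$, and $fx=(a-1,b+1)$ when $L>0$. In type $B_2$, let $x=(a,b,c)$ and $\mu=\min\{a,c\}$. Then
\[
R=b+m(c-\mu),\qquad L=b+m(a-\mu),
\]
and, when $L>0$,
\[
fx=\begin{cases}
(a-2/m,\ b+1,\ c)&\text{if }a\geq c+2/m,\\
(a-1,\ b,\ c+1)&\text{if }m=1\text{ and }a=c+1,\\
(a,\ b-1,\ c+2/m)&\text{if }a\leq c.
\end{cases}
\]
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:L}(1), $R$ is the value of $d'$ at $d=0$. The difference $L-R=\langle\alpha^\vee,\wt(x)\rangle$ is $a-b$ in type $A_2$ and $m(a-c)$ in type $B_2$. This gives $R$ and $L$. In type $A_2$, an element of $X$ is determined by its weight, which gives $fx$.

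In type $B_2$, the number $\sigma=ma+2b+mc$ is $m$ times the coefficient of $\gamma$ in $-\wt(x)$, so $f$ preserves it. Since $f$ raises $R$ by one and lowers $L$ by one, it also preserves $R+L=\sigma-2m\mu$. Thus $f$ preserves $\mu$, and it lowers $a-c$ by $2/m$. The numbers $\mu$, $a-c$ and $\sigma$ determine a triple, and the displayed triples have the required values.
\end{proof}

\begin{Remark}\label{rem:direct}
Outside type $G_2$, one can verify \eqref{eq:move} without Theorem \ref{th:K}. Take the formulas of Lemma \ref{lem:rank2} as definitions of $R$, $L$ and $f$. The operator of $X\otimes\bn$ then lowers the weight by $\alpha$ and preserves $R+L$, $\nu=\min\{L,d\}$ and, in type $B_2$, $\mu$. In type $A_2$ we have $\min\{a,d\}=\nu$. In type $B_2$, put $h=\min\{\nu,(R+L)/2\}$. Since $b+\frac m2(a-\mu)=\min\{L,(R+L)/2\}$, we get
\[
(\pi_1,\pi_2)=(\mu+h,\ 2\mu+\nu)\ \text{ if }m=2,\qquad
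(\pi_1,\pi_2)=(\mu+\nu,\ \mu+2h)\ \text{ if }m=1.
\]
So the operator fixes the new entries at the nonsimple roots. By weight, it fixes the new entry at $\gamma$ and adds one to $d'$. In every case $d'=R+d-\nu=\varepsilon(x,d)$. This proves \eqref{eq:move}, and taking $d=0$ shows that $R$, $L$ and $f$ are $\varepsilon_i$, $\varphi_i$ and $f_i$.
\end{Remark}

\subsection{General bracketing rules}

We can now state the rule directly in terms of the entries of $\cc$. This recovers \cite[\S\S4.3--4.4]{SST}.

\begin{Corollary}\label{cor:explicit}
Let $\ii$ be simply braided for $i$, with no $\Delta_\ell$ of type $G_2$. Theorem \ref{th:main} remains true if the brackets coming from $\Delta_\ell$ are replaced by
\[
\rights{b}\ \lefts{a}\qquad\text{or}\qquad\rights{b}\ \lefts{ma}\ \rights{mc}\ \lefts{b},
\]
according as $\cc^\ell=(a,b)$ has type $A_2$ or $\cc^\ell=(a,b,c)$ has type $B_2$. The datum $f_i(\cc^\ell)$ is given by Lemma \ref{lem:rank2}. In type $B_2$, a leftmost uncanceled left bracket coming from $\Delta_\ell$ lies in the group of size $ma$ exactly when $a>c$.
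\end{Corollary}

\begin{proof}
By Lemma \ref{lem:rank2}, canceling within either string leaves $R_\ell$ right brackets followed by $L_\ell$ left brackets. Part of the group of size $ma$ survives this exactly when $a>c$, and later cancellations remove left brackets starting from the right.
\end{proof}

\section{Example: Calculating a crystal operator}

Consider type $C_3$ with $\alpha_3$ long, and $\ii=(1,2,3,2,1,2,3,2,3)$. Abbreviate $\alpha_1+2\alpha_2+\alpha_3$ to $1223$, and so on. Take the following datum, with its roots listed in the order of $\ii$.
\[
\begin{array}{c|ccccccccc}
\beta&1&12&11223&123&1223&2&223&23&3\\ \hline
c_\beta&2&5&1&1&3&1&0&2&1
\end{array}
\]
The root $\alpha_3$ passes $D_1=\{2,223,23\}$ and $D_2=\{12,11223,123\}$ by $4$-term moves with $m=1$, and passes $1223$ and $1$ by $2$-term moves. Thus $\cc^1=(1,0,2)$ and $\cc^2=(5,1,1)$. Lemma \ref{lem:rank2} gives $(R_1,L_1)=(1,0)$ and $(R_2,L_2)=(1,5)$, so
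\[
S_3(\cc)=\ \underbrace{)\ {\color{blue}\boldsymbol{(}}\,(\,(\,(\,(}_{\Delta_2}\ \ \underbrace{)}_{\Delta_1}\ \ \underbrace{)}_{c_{\alpha_3}}.
\]
Hence $\varepsilon_3(\cc)=1$, and $f_3$ replaces $(5,1,1)$ by $(3,2,1)$. This gives
\[
f_3(\cc)=(2,3,2,1,3,1,0,2,1).
\]
Along the chain in the proof of Theorem \ref{th:main}, the entry at $\alpha_3$ takes the values $1,2,1$ for $\cc$, and $1,2,2$ for $f_3(\cc)$.

\end{document}
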